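\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{An $h$-principle for smooth Bing spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact manifold $M^n$ with boundary has a spine which is the image of a smoothly immersed closed hypersurface if and only if $H_{n-1}(M;\Z_2)\neq0$. In fact every connected hypersurface which is nonzero mod 2 can be moved onto a spine by a regular homotopy. The construction disproves a rigidity conjecture of Freedman and Nguyen-Phan, and it gives, in every closed manifold, an immersed sphere whose complement is two open balls.
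\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected smooth manifold of dimension $n\geq2$ with $\de M\neq\varnothing$, and smooth means $C^\infty$. A compact set $Y\subset\Int M$ is a \emph{spine} if $M$ is the mapping cylinder of a surjection $c\colon\de M\to Y$. That is, there is a continuous map $e\colon\de M\times[0,1]\to M$, with $e(x,0)=x$ and $e(x,1)=c(x)$, which takes $\de M\times[0,1)$ homeomorphically onto $M\sm Y$.

\subsection*{Smooth Bing spines}
Freedman and Nguyen-Phan \cite{FN} call a PL spine a \emph{Bing spine} if $c$ is a locally flat PL immersion, as it is for the house with two rooms. They prove that Bing spines always exist when $n\geq3$, and they ask what happens in the smooth category. Call a spine a \emph{smooth Bing spine} if it is the image of a smooth immersion $N^{n-1}\looparrowright M$ of a closed manifold. The immersion need not be generic.

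The known results all point toward rigidity. A PL immersed sphere need not separate $\R^3$ \cite{Vaccaro}, but a closed $C^1$ immersed hypersurface always separates $\R^n$; see \cite{Feighn} for the $C^2$ case and \cite{HP,FN0} for $C^1$. So the ball has no smooth Bing spine. More generally there is none when $H_{n-1}(M;\Z_2)=0$ \cite[Theorem 3]{FN}. For generic immersions there are converses to the Jordan--Brouwer theorem, which detect double points in the homology of the image \cite{BR,BS}. In the same spirit, a generic immersion of a closed surface $\Sigma$ onto a spine of $\Sigma\times I$ must be an embedding \cite[Proposition 2]{FN}. Freedman and Nguyen-Phan conjecture that, even without genericity, the image must be an embedded surface. They also expect many 3-manifolds with the homology of a twisted $I$-bundle to have no smooth Bing spine \cite[\S3.1]{FN}.

We show that smooth Bing spines are flexible, and that the mod 2 obstruction is the only one.

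\begin{thm}[$h$-principle]\label{hprinciple}
Let $N\subset\Int M$ be a nonempty closed smooth hypersurface such that every component of $M\sm N$ meets $\de M$. Then the inclusion of $N$ is regularly homotopic to a smooth immersion whose image is a spine of $M$. If $n\geq3$ this immersion may be taken to have a pair of transversely crossing sheets.
\end{thm}

Neither $M$ nor $N$ is assumed orientable, and $N$ may be one-sided. For connected $N$ the hypothesis says that $[N]\neq0$ in $H_{n-1}(M;\Z_2)$.

\begin{thm}[Existence Theorem]\label{existence}
$M$ has a smooth Bing spine if and only if $H_{n-1}(M;\Z_2)\neq0$.
\end{thm}

The definition in \cite[Theorem 3]{FN} is weaker than ours: it asks only for a $C^1$ immersion with $M\sm Y\cong\de M\times[0,\infty)$. Theorem \ref{existence} holds with either definition. In particular every manifold with the homology of an $I$-bundle over a closed $(n-1)$-manifold has a smooth Bing spine.

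\begin{corollary}
Every closed connected smooth $n$-manifold $Z$, $n\geq2$, contains a smoothly immersed $(n-1)$-sphere whose complement is homeomorphic to two disjoint open balls. There is a smoothly immersed closed hypersurface whose complement is a single open ball if and only if $H^1(Z;\Z_2)\neq0$.
\end{corollary}

The nearest earlier result of this kind is the theorem of Montesinos \cite{Montesinos} that a closed orientable 3-manifold can be cut into cells by a generically immersed 2-sphere. There the number of cells is not controlled.

The simplest case of our construction is a counterexample to the conjecture above, even when ``Bing spine'' is read in the PL sense.

\begin{thm}\label{counterexample}
For every closed connected surface $\Sigma$ there is a smooth immersion $f\colon\Sigma\looparrowright\Sigma\times[-1,1]$, regularly homotopic to $\Sigma\times0$, whose image is a spine and is not a surface. A homeomorphism of $\Sigma\times[-1,1]$ carries $f(\Sigma)$ to a PL Bing spine.
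\end{thm}

\subsection*{Clasps and flattening}
Suppose a cell $\Delta$ is attached to an immersed hypersurface. If $\Delta$ is swept out by arcs transverse to all the sheets they meet, then we can crush these arcs and still have an immersion. This is the way branched manifolds and flow-spines are produced in the work of Williams \cite{Williams} and Ishii \cite{Ishii}. A 2-cell attached to an embedded sheet cannot be swept out in this way, by the Poincar\'e--Hopf theorem. The obstruction disappears if the boundary of the cell turns two corners at which sheets cross.

So we need crossings, but generic crossings tend to create new complementary regions. Our local model, the \emph{clasp}, combines crossing with tangency and creates none. It plays the part that the Bing ruff plays in \cite{FN}. Section \ref{models} builds it and proves Theorem \ref{counterexample}. Section \ref{proof} proves Theorem \ref{hprinciple}.

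\subsection*{What remains rigid}
In Section \ref{rigidity} we give a short proof of the homological obstruction and deduce Theorem \ref{existence} and the Corollary. We also show that if the map $c$ is itself required to be a $C^1$ immersion, then the only examples are $I$-bundles.

\section{Local models and the proof of Theorem \ref{counterexample}}\label{models}

All our constructions follow one plan. We first find an immersion $f$ and some cells $\Delta$ such that $f(N)\cup\Delta$ is a spine. We then crush the cells.

The \emph{regions} of a compact set $X\subset\Int M$ are the components of $M\sm X$. A region $R$ is a \emph{ball} if some homeomorphism $\Int B^n\to R$ extends continuously to $B^n\to M$. It is a \emph{collar} if some homeomorphism $F\times[0,1)\to R$, equal to the identity on a component $F=F\times0$ of $\de M$, extends continuously to $F\times[0,1]$. A nowhere dense $X$ is a spine exactly when all its regions are collars.

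Gluing a ball to a ball, or to the inner end of a collar, along a locally flat $(n-1)$-disk gives a ball or a collar again. Call a homeomorphism between open subsets of $M$ \emph{admissible} if it fixes $\de M$ and, for each $\epsilon>0$, takes all sufficiently small connected sets to sets of diameter less than $\epsilon$. By uniform continuity, an admissible homeomorphism takes balls to balls and collars to collars.

\subsection*{Flattening}
Let $\xi$ be a smooth line field defined near a compact set $\Delta\subset\Int M$. Assume that each point of $\Delta$ lies on a compact arc of a leaf with both ends outside $\Delta$. The maximal leaf arcs in $\Delta$, some of which may be points, are the \emph{segments} of $\Delta$.

\begin{lemma}\label{flatten}
Let $f\colon N^{n-1}\looparrowright M$ be an immersion of a closed manifold. Suppose that every sheet of $f$ is transverse to $\xi$ at the points of $\Delta$, and that every segment meets $f(N)$. Then there is a smooth map $g\colon M\to M$, supported in any given neighborhood of $\Delta$ and preserving the leaves, with the following properties.
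\begin{enumerate}
\item The nontrivial point inverses of $g$ are the nontrivial segments.
\item $g\circ f$ is an immersion regularly homotopic to $f$, with support in the same neighborhood.
\item $g$ restricts to an admissible diffeomorphism $M\sm(f(N)\cup\Delta)\to M\sm gf(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\xi$ is a vector field. There is a function $\ell$ with $\xi\ell>0$ on $\Delta$, by the following standard argument. Each $x\in\Delta$ lies in a thin flow box whose ends miss $\Delta$. Multiply the time coordinate of the box by a bump function of the transverse coordinates, and cut off near the ends. The result $\ell_x$ has $\xi\ell_x\geq0$ on $\Delta$ and $\xi\ell_x>0$ at $x$. Let $\ell$ be a suitable finite sum of the $\ell_x$.

Rescale $\xi$ so that $\xi\ell=1$ on a small neighborhood $U$ of $\Delta$. Choose a smooth $\chi\colon U\to[0,1]$ with compact support and $\chi^{-1}(1)=\Delta$. Let $\phi_s$ be the flow of $\chi\xi$, and put
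\[
g_t(x)=\phi_{-t\ell(x)}(x),\qquad 0\leq t\leq1,
\]
extended by the identity outside $U$. On a nonconstant orbit, parametrized by $s\in\R$, this is the map $s\mapsto s-t\ell$. It has bounded displacement and derivative $1-t\chi$. Also
\[
dg_t=d\phi_{-t\ell(x)}\circ(\id-t\chi\,\xi\otimes d\ell).
\]
So $g_t$ is a diffeomorphism for $t<1$, and $g=g_1$ is onto and satisfies (1). Its differential is invertible off $\Delta$ and has kernel $\xi$ on $\Delta$. Hence $g_t\circ f$ is a regular homotopy. The set $f(N)\cup\Delta$ is the full preimage of $gf(N)$, and this gives (3).

For a line field, work on its orientation double cover over $U$. Take $\xi$ odd under the deck involution, replace $\ell$ by its odd part, and take $\chi$ even. Then $g_t$ commutes with the involution and descends to $M$.
\end{proof}

We say that $g\circ f$ is obtained by \emph{flattening} $\Delta$.

A \emph{polygon} on $f$ is a 2-disk $D$, lying in a smooth surface $D^+$, with $D\cap f(N)=\de D$. We require that $\de D$ consist of smooth sides meeting at interior angles in $[0,\pi)$, with at least two vertices and at most two zero angles. We also require each sheet through a point $p\in\de D$ to be transverse to $D^+$ and tangent at $p$ to a side through $p$.

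\begin{lemma}\label{polygon}
Divide the boundary of a polygon $D$ into arcs $\beta,\beta'$ at two vertices, including all those of angle zero. Then $D$ has a nowhere zero tangent vector field, transverse to each closed side, whose orbits all run from $\beta$ to $\beta'$. The field may be prescribed, pointing outward, near finitely many non-vertex points of $\beta'$. In particular polygons can be flattened.
\end{lemma}

\begin{proof}
Along $\de D$ choose the field to point inward across the sides in $\beta$ and outward across the sides in $\beta'$. This is possible at a vertex of positive angle because the two conormals are independent. At a vertex of angle zero any transverse vector enters through one side and leaves through the other.

Go once around $\de D$, counting exterior angles at the vertices. The tangent turns by $2\pi$. The angle from the tangent to the field stays in an interval $(k\pi,(k+1)\pi)$, except at the two chosen vertices, where $k$ drops by one. So this angle changes by $-2\pi$, and the field has winding number zero. Extend it over $D$ without zeros. If a half orbit stayed in $D$, the Poincar\'e--Bendixson theorem would give a closed orbit, and hence a zero. So each orbit enters through $\beta$ and leaves through $\beta'$. Lemma \ref{flatten} applies to any extension of the field to a neighborhood of $D$.
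\end{proof}

\subsection*{Inflated disks and stalks}
Let $T$ be an immersed $(n-1)$-disk, with a bicollar coordinate $z$. Let $\rho\geq0$ be a defining function for $\de T$, and let $h\geq0$ be a small smooth function on $T$ which is positive on $\de T$. The \emph{inflation} $\widehat T$ is the immersed sphere
\[
\{(x,y)\in T\times\R: y^2=\rho(x)\}\longrightarrow M,\qquad (x,y)\longmapsto(x,\,z=h(x)y).
\]
Where $h=0$ it covers $T$ twice. Over $\{h>0\}$ it encloses the \emph{pocket} $|z|<h\sqrt\rho$; see Figure \ref{fig}(a). We will always arrange that anything which meets the pocket is made of $z$-lines there. Pushing outward along the $z$-lines then identifies the old regions, cut open, with the new regions outside the pocket. So inflation only adds the pieces of the pocket to the list of regions.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick,fill=gray!25] (1.2,0) .. controls (0.7,0) and (0.6,0.4) .. (0.3,0.4) .. controls (-0.15,0.4) and (-0.15,-0.4) .. (0.3,-0.4) .. controls (0.6,-0.4) and (0.7,0) .. (1.2,0);
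\draw[very thick] (1.2,0) -- (3.6,0);
\node at (0.4,0.75) {\small pocket};
\node at (2.5,0.3) {\small two sheets};
\node at (1.7,-1.6) {(a)};
\draw[thick] (6.5,0.4) -- (10.5,0.4) arc (90:-90:0.4) -- (6.5,-0.4) arc (270:90:0.4);
\draw (7.3,-1.1) -- (7.3,1.1);
\draw (8.5,-1.1) -- (8.5,1.1);
\draw (9.7,-1.1) -- (9.7,1.1);
\draw[dashed] (7.3,0.75) -- (8.5,0.75);
\draw[dashed] (7.3,-0.75) -- (8.5,-0.75);
\node at (9.1,0) {$H_v$};
\node at (10.7,0.85) {$T_v$};
\node at (8.5,-1.6) {(b)};
\end{tikzpicture}
\caption{(a) A cross section of $\widehat T$ near $\de T$. (b) A slit (Section \ref{proof}), cut into four windows by three other spheres. The base of a dome is dashed.}
\label{fig}
\end{figure}

A \emph{stalk} is a thin tube along an arc in a region, used to form a connected sum. Its two feet are placed where the image is a single embedded sheet, and it meets inflated disks from outside their pockets. It joins the regions behind its feet by a 1-handle. We will use two facts about stalks.

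\medskip
\noindent\textbf{(S1)} \emph{Suppose inflated disks are joined by stalks in the pattern of a forest, and each tree is joined to $N$ by one stalk. The result is an immersion of $N$ regularly homotopic to the original one.}

Indeed, take an outermost disk of a tree and increase $h$, away from the foot of its stalk, until $h>0$ everywhere. Now $\widehat T$ bounds an immersed ball. Shrink it inside this ball, retract it through the stalk, and repeat.

\medskip
A \emph{corner} is a point near which the image is the union of two transverse hypersurfaces, each possibly covered twice. Let $\alpha$ be an embedded arc running along the boundary of a region $R$ between two possible feet. Suppose that $\alpha$ turns at least two corners, and that elsewhere it follows a sheet bounding $R$ to which all the sheets it meets are tangent. Push $\alpha$ into $R$ along a narrow strip, which near each corner lies in a plane transverse to the double locus. Place a stalk along the pushed arc. We call this the \emph{stalk along $\alpha$}. The part of the strip outside the stalk is a polygon $D$, with one vertex for each corner.

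\medskip
\noindent\textbf{(S2)} \emph{Removing the solid stalk and $D$ from $R$ changes $R$ by an admissible homeomorphism supported near $D$.}

This is because the removed set is a half disk standing on the boundary of $R$, with its free edge thickened. It collapses onto the boundary.

\subsection*{The clasp}
In $\R^3$ let
\[
A=\{z=0,\ (x-1)^2+y^2\leq1\},\qquad B=\{y=0,\ x^2+z^2\leq1\}.
\]
These disks cross along the interval $[0,1]$ of the $x$-axis, and their union collapses to the interval $[-1,2]$. The boundary of each pierces the other exactly once. Inflate each disk over a thin collar of its boundary. The two pockets are disjoint solid tori, and each is cut once by the other disk. \emph{So each pocket is a ball.}

Let $\alpha$ be an arc on the boundary of the quadrant $y,z>0$ which starts on the wall of the pocket of $A$, turns the corner $A\cap B$ three times, and ends on the wall of the pocket of $B$. The stalk along $\alpha$ joins the two pockets, and its polygon $D$ is a triangle.

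\begin{proof}[Proof of Theorem \ref{counterexample}]
Let $M=\Sigma\times[-1,1]$. Put the inflated clasp in a small ball above $\Sigma\times0$. Join $\Sigma\times0$ to $\widehat A$ by a stalk, and join $\widehat A$ to $\widehat B$ by the stalk along $\alpha$. By (S1) we get an immersion $f_0$ of $\Sigma$ regularly homotopic to $\Sigma\times0$.

The set $X=f_0(\Sigma)\cup D$ has two regions. The lower one is a collar with two balls attached. The upper one is a collar by (S2) and the collapsibility of $A\cup B$. Flatten $D$ to obtain $f$. Then $Y=f(\Sigma)$ is a spine. Away from $D$ the crossing of $A$ and $B$ survives, so $Y$ is not a surface.

It remains to prove the PL statement. The pair $(M,X)$ is homeomorphic to a PL pair, and $M$ cut open along $X$ is a product, so $M$ is a regular neighborhood of $X$. In Lemma \ref{polygon} take $\beta$ to be the side of $D$ between the first two corners of $\alpha$. A homeomorphism of $D$ fixing $\beta'$ carries the orbits to the fibers of a standard PL projection $D\to\beta'$. It is isotopic to the identity rel $\beta'$, and $f_0(\Sigma)$ is a flat surface along the interior of $\beta$. So it extends to a homeomorphism of $(M,X)$. Up to homeomorphism, then, $g$ is a PL map which crushes a PL disk to an arc, and $Y$ is a PL spine.

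The link of a point in $f_0(\Sigma)$ is a circle, a theta graph, or one of these crossed by a circle. At an interior point of the arc $g(D)$, flattening attaches a further circle to such a link at two distinct points. At an end of the arc it identifies two points on different edges of a pair of crossing circles. All the resulting graphs are connected and have no cut point. So their complementary disks in $S^2$ are bounded by simple closed curves. This says that the natural map from the boundary of a regular neighborhood onto $Y$ is locally injective. Local flatness is automatic for PL surfaces in a 3-manifold.
\end{proof}

In higher dimensions we will use the clasp to block a pocket. Let $A_\infty=\{z=0,\ x\geq0\}$. Inflate it over a thin strip along its edge, invariantly in $y$. The pocket is a tube around the $y$-axis. Let $E$ be its cross section at $y=0$.

\begin{lemma}\label{block}
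Let $O$ be a ball centered at the origin. If the inflation is thin enough, then $\widehat A_\infty$ is regularly homotopic, inside $O$, to an immersed plane $G$ for which there is an admissible homeomorphism $\R^3\sm(\widehat A_\infty\cup E)\to\R^3\sm G$ supported in $O$.
\end{lemma}

\begin{proof}
Rescale $B$ to lie well inside $O$. Since $A_\infty\cup B$ collapses to $A_\infty$, adding $\widehat B$ changes the outer region by an admissible homeomorphism. It also cuts the tube along $E$ and creates one new ball, the pocket of $B$. Join this ball to the half tube $y>0$ by the stalk along $\alpha$, and flatten $D$. Now apply (S1), (S2) and Lemma \ref{flatten}.
\end{proof}

\section{Proof of Theorem \ref{hprinciple}}\label{proof}

Let $W$ be $M$ cut open along $N$. Then $\de W=\de M\sqcup\widetilde N$, where $\widetilde N$ double covers $N$. Each component of $W$ meets both $\de M$ and $\widetilde N$. So $W$ has a handle decomposition on $\widetilde N$ with no handles of index $0$ or $n$. When $n=2$ we simply flatten the cores of the 1-handles, chosen to have distinct endpoints in $N$.

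\subsection*{Dimension three}
After adding cancelling pairs, assume that each component of $\widetilde N$ carries a foot of a 1-handle. The cores of the 1-handles are arcs $\gamma_i$, which we take to have distinct endpoints in $N$. Let $V$ be their exterior in $W$. The cores of the 2-handles are disjoint disks $D_j\subset V$ which cut $V$ into collars of $\de M$.

Replace the middle of each $\gamma_i$ by an inflated clasp, with $\gamma_i$ as its $x$-axis. Replace the two remaining subarcs by stalks. By (S1) we get an immersion $f$ regularly homotopic to the inclusion. Each pocket, with its stalk, is a ball attached along a disk, its \emph{mouth}, to the region on the other side of $N$. Apart from these balls, $M$ cut open along $f(N)$ is a manifold with corners. It may be identified with $V$, since each clasp collapses onto its arc.

Each $\gamma_i$ contributes an annulus to $\de V$. In it choose a spanning band which runs along the first stalk, across $A$, around the corner in the quadrant $y,z>0$, across $B$, and along the second stalk. These bands are embedded in $M$. The rest of each annulus is a disk. So we can isotope the $D_j$ until their boundaries avoid the mouths and meet the annuli only in the bands.

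Every component of $\de V\sm\de M$ contains a band. By finger moves, arrange that each $\de D_j$ has a short subarc $\beta_j$ in a band which begins and ends on the corner. Make the disks transverse to $\de V$ and to its corners, and vertical in a tubular neighborhood of $N$. Put their boundaries in general position in $N$.

Now the $D_j$ are disjoint polygons, except that boundary arcs arriving from the two sides of $N$ may cross at finitely many points. Apply Lemma \ref{polygon} with $\beta=\beta_j$, taking the field to be vertical near those points. The fields then define one line field on $\Delta=\bigcup D_j$, and it extends to a neighborhood. A segment consists of at most two orbits, because every orbit starts on some $\beta_j$ and no crossing point lies there. All regions of $f(N)\cup\Delta$ are collars, so flattening $\Delta$ finishes the proof for $n=3$.

\subsection*{Cutting $W$ into balls}
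For $n\geq4$ we do not attach handles one at a time, since flattening one cell leaves cusps in the way of the next. Instead we cut $W$ into balls by spheres, and then slit the spheres open to make disks.

Suppose $B_v\subset\Int W$ are finitely many smooth closed balls whose boundaries $S_v$ are in general position. For a set $\sigma$ of indices, let $C_\sigma$ be the closure of the set of points lying in $B_v$ exactly for $v\in\sigma$.

\begin{lemma}\label{spheres}
The balls can be chosen so that:
\begin{enumerate}
\item for $\sigma\neq\varnothing$, the set $C_\sigma$ is empty or a topological ball;
\item $C_\varnothing$ is a collar of $\de W$, swept out by the orbits of a smooth vector field $\xi$ which is transverse to $\de W$ and to the spheres;
\item each $S_v\sm C_\varnothing$ is nonempty and connected, and in each component of $W$ the union of these sets is connected.
\end{enumerate}
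\end{lemma}

\begin{proof}
The balls will be enlarged dual cells of a triangulation. Write $W=W_0\cup(\de W\times[0,1])$, with collar coordinate $t$ vanishing on $\de W$. Along $\widetilde N$ take the collar from a tubular neighborhood of $N$. Choose a smooth triangulation $K$ of $W_0$, and extend it linearly over the collar with no vertices in $0<t<1$. For each vertex $v$ of $K$ let $\lambda_v\colon W\to[0,1]$ be its barycentric coordinate. Then $\sum\lambda_v$ equals $t$ on the collar and $1$ on $W_0$.

For a simplex $\sigma$ of $K$, with barycenter $b_\sigma$, let $\zeta_\sigma$ be the radial field $x-b_\sigma$ on its open star. On $0<t<1$ let $\zeta$ be the field along the join lines of the simplices, with $\zeta t=1$. These fields are continuous, and
\[
\zeta_\sigma\lambda_v=\lambda_v-\lambda_v(b_\sigma),\qquad \zeta\lambda_v=\lambda_v/t.
\]
Mollify the Lipschitz functions $\lambda_v$ in charts to obtain smooth functions $\mu_v$. Since the fields and the right hand sides are continuous, $\mu_v$ and its derivatives along these fields approximate those of $\lambda_v$, uniformly on compact subsets of their domains in $\Int W$. Put $\epsilon=1/(2n+2)$ and $B_v=\{\mu_v\geq\epsilon\}$. After a $C^1$-small perturbation the $S_v$ are in general position.

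In a chart at $v$, the field $\zeta_v$ agrees to first order with the Euler field, so it is transverse to a small round sphere. Between this sphere and $S_v$ we have $\zeta_v\mu_v<0$. Flowing along a smooth approximation of $\zeta_v$ shows that $B_v$ is a standard smooth ball.

If $\sigma\neq\varnothing$ and $C_\sigma\neq\varnothing$, then $\sigma$ is a simplex of $K$, the set $C_\sigma$ lies in its open star, and $b_\sigma\in\Int C_\sigma$. On $S_v$ the derivative $\zeta_\sigma\mu_v$ is negative for $v\in\sigma$ and positive for $v\notin\sigma$. So each ray from $b_\sigma$ leaves $C_\sigma$ once, transversely, and does not return. This proves (1).

We have $t<3/4$ on $C_\varnothing$, and $\zeta\mu_v>0$ on $S_v\cap C_\varnothing$. Let $\xi$ be a smooth approximation of $\zeta$, spliced with $\de/\de t$ near $\de W$. This proves (2).

For an edge $vw$ of $K$, the same argument with rays shows that $B_w\cap B_v$ and $B_w\sm\Int B_v$ are contractible. Their union is a ball, so their intersection $S_v\cap B_w$ is nonempty and connected. If $vww'$ is a triangle of $K$, the line from $b_{ww'}$ to $b_{vww'}$ crosses $S_v$ inside $\Int B_w\cap\Int B_{w'}$. Since the link of $v$ in $K$ is connected, so is
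\[
S_v\sm C_\varnothing=\bigcup_w\,(S_v\cap\Int B_w).
\]
If $vw$ is an edge, this set has points inside $B_w$, and also points outside $B_w$, on any other edge of $K$ at $v$. So it meets $S_w$. This proves (3).
\end{proof}

\subsection*{Dimension at least four}
There are five steps.

\medskip
\noindent\emph{Step 1: press the spheres onto $N$.}
The components of $C_\varnothing$ along $\widetilde N$ form a neighborhood of $N$ in $M$, swept out by the leaves of the line field $\xi$. For each component $W_j$ of $W$ choose a different point $p_j\in N$ adjacent to it. We want both ends of the leaf through $p_j$ to lie on exactly two spheres. By Lemma \ref{spheres}(3), no component of the inner boundary of $C_\varnothing$ is a whole sphere, so each contains such points. We can aim the leaves at them by changing $\xi$ near $\widetilde N$.

Remove from the neighborhood the leaves through a small open round disk about each $p_j$. Flatten what is left, applying Lemma \ref{flatten} to the immersion of $N\sqcup\bigsqcup S_v$. Each segment meets $N$ once, so $N$ stays embedded. We keep the names $N$ and $S_v$ for the images.

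The regions of $N\cup\bigcup S_v$ will be called \emph{chambers}. They are the collars of $\de M$, the balls $C_\sigma$, and two further balls at each $p_j$, the \emph{lenses}. A lens has its floor on $N$ and its roof on two spheres. The sets $S_v^\circ=S_v\sm N$ are embedded and in general position. They are connected, since each half of a roof adjoins the corresponding $S_v\sm C_\varnothing$. A \emph{face} is a component of the set of points lying on exactly one $S_v^\circ$. A \emph{ridge} is a component of the set of points lying on exactly two.

\medskip
\noindent\emph{Step 2: slit the spheres.}
In each $S_v^\circ$ choose an embedded arc $\gamma_v$ which visits every face of $S_v^\circ$ and crosses every ridge of $S_v^\circ$. Take these arcs pairwise disjoint, transverse to the ridges, missing all triple points, and with their ends in faces. Near $\gamma_v$ choose coordinates $(s,u,z)\in\R\times\R^{n-2}\times\R$ in which $S_v=\{z=0\}$, the arc is an interval of the $s$-axis, and the other spheres appear as hyperplanes $s=s_1,\dots,s=s_m$. Here $m\geq1$. The charts for different $v$ are disjoint.

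Let $a(s)\geq0$ be a smooth convex function vanishing exactly on $\gamma_v$. For small $r>0$ put
\[
\psi(s,u)=r^2-a(s)-|u|^2,\qquad H_v=\{z=0,\ \psi\geq0\},\qquad T_v=S_v\sm\Int H_v.
\]
The \emph{slit} $H_v$ is convex, so $T_v$ is an immersed disk. The hyperplanes cut $H_v$ into $m+1$ \emph{windows}; see Figure \ref{fig}(b). The regions of $N\cup\bigcup T_v$ are obtained by gluing chambers along windows. The windows of any one chamber are disjoint, because a chamber lies on one side of each sphere.

Form the graph whose vertices are the chambers and whose edges are the windows. Every face has a window, and every component of $M\sm N$ meets $\de M$. So each component of the graph contains a collar. Choose a spanning forest with exactly one collar in each tree. Cover each window not in the forest by a \emph{dome}: the part of the hypersurface
\[
z=\psi(s,u)+\kappa,\qquad z\geq0,
\]
which lies in the same closed slab or half space, bounded by hyperplanes $s=s_i$, as the window. Use a different small $\kappa>0$ for each window. The domes are then disjoint from each other and from the slits.

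A dome cuts a convex piece off the chamber above it, without changing the type of that chamber. The piece is attached through the window to the chamber below. Hence
\begin{equation}\label{collars}
\text{all regions of } N\cup\textstyle\bigcup T_v\cup(\text{domes})\text{ are collars.}
\end{equation}

Each dome carries a field suitable for flattening. Choose a point $o\in\gamma_v$ just outside its slab or half space. Take the radial field from $o$ in the $(s,u)$ coordinates, and lift it to be tangent to the level sets of $z-\psi$. On the dome this field is transverse to the hyperplanes $s=s_i$. It is transverse to $z=0$ along the base of the dome, since $\psi$ is concave and $\psi(o)>-\kappa$. Its orbits leave the dome in both directions.

\medskip
\noindent\emph{Step 3: inflate the disks.}
Let $Q_v=\de H_v\cap\{u_1=0\}$, an $(n-3)$-sphere. Together with the hyperplanes $s=s_i$ it cuts $\de T_v=\de H_v$ into $(n-2)$-disks, which we call \emph{cells}.

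The key point is that
\[
T_v'=S_v^\circ\sm\Big(H_v\cup\bigcup_{w\neq v}T_w\Big)
\]
is connected. A face has dimension at least three, so removing the thin slit does not disconnect it. This is where $n\geq4$ is used. Two faces adjacent along a ridge in $S_v\cap S_w$ are joined through the slit $H_w$, because $\gamma_w$ crosses that ridge. The triple points have codimension two in the connected manifold $S_v^\circ$, so these adjacencies connect all the faces.

We may therefore choose an embedded tree $\tau_v$ which has one endpoint in the interior of each cell and otherwise lies in $T_v'$. We can make it pass through any finitely many given points of $T_v'$, and we make it pass through the feet needed in Step 4. Each tree misses the other disks $T_w$.

Near $Q_v$, the functions $(x,y,z)=(-\psi,u_1,z)$ and the nearest point projection to $Q_v$ identify a neighborhood with $O\times Q_v$, for a small ball $O\subset\R^3$. Choose it to miss the trees and the domes. In it $T_v$ is $(A_\infty\cap O)\times Q_v$. The other disks appear as products $O\times(Q_v\cap\{s=s_i\})$, since $\psi$ is independent of $s$ near each $s_i$.

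Now inflate $T_v$, taking $\{h>0\}$ to be a thin regular neighborhood of $\de T_v\cup\tau_v$. Use bicollar lines which are tangent to the other spheres and to the domes, and which are the $z$-lines near $H_v$. Such lines exist locally and are patched by a partition of unity. In $O\times Q_v$ take $\rho=x$ and let $h$ depend only on $x$, with the inflation thin enough for Lemma \ref{block}. For $h$ small the pockets are disjoint. Trim off the parts of the domes inside the pockets. If $h$ is $C^1$-small, the fields on the domes remain transverse to all the sheets they meet.

By \eqref{collars}, the regions outside the pockets are still collars. The other disks meet the pocket of $T_v$ only along $\de T_v$, in the hyperplanes $s=s_i$. Cut this pocket along $E\times Q_v$ as well. What remains is a thickened tree with one thickened cell attached at each of its endpoints on $\de T_v$. \emph{So each pocket becomes a single region, and this region is a ball.}

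\medskip
\noindent\emph{Step 4: attach the stalks.}
Say that two spheres are adjacent if they share a ridge. By Lemma \ref{spheres}(3) the spheres in $W_j$ form a connected graph. Choose a spanning tree. For each of its edges $vw$, take a short arc near a common ridge, away from the slits and domes, which starts on $T_v$, turns the corner three times within one quadrant, and ends on $T_w$. These arcs are to be chosen before Step 3, and their ends included in $\tau_v$ and $\tau_w$. After inflation they end on the walls of the pockets. Insert the stalks along them, with their triangles.

One more stalk is needed to reach $N$. Consider a lens at $p_j$ on the side of $W_j$, with roof on $S_v\cup S_w$. The leaves of $\xi$ over a suitable diameter of its floor form a surface which meets the lens in a triangle. This triangle has a corner on $S_v\cap S_w$ and two zero angles on $N$. By general position we may assume that the slits and domes were chosen to miss it. Run a stalk across this triangle from $N$ to a point of its side on $S_v$, which we have included in $\tau_v$. The part of the triangle outside the stalk which contains the corner is a polygon with two vertices, one of angle zero. It exhibits the stalk as parallel to the boundary of the lens, so (S2) holds for it too. Behind the foot of this stalk on $N$ lies the other lens at $p_j$, which is part of a collar.

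Let $f$ be the resulting immersion. By (S1) it is an immersion of $N$, regularly homotopic to the inclusion. Let $\Delta$ be the union of the domes and the polygons, which are pairwise disjoint. By (S2) the collars of Step 3 remain collars. The stalks attach the balls of Step 3 to them in the pattern of a forest. Therefore
\begin{equation}\label{final}
\text{all regions of } f(N)\cup\Delta\cup\textstyle\bigcup_v(E\times Q_v)\text{ are collars.}
\end{equation}

\medskip
\noindent\emph{Step 5: block and flatten.}
In each $O\times Q_v$ apply the regular homotopy of Lemma \ref{block}, times the identity of $Q_v$, to the sheet $\widehat A_\infty\times Q_v$. Leave the other disks fixed, and call the new immersion $f'$. The other disks are unions of fibers $O\times\{q\}$ there. So the homeomorphism of Lemma \ref{block}, times the identity, takes the complement of the set in \eqref{final} admissibly onto the complement of $f'(N)\cup\Delta$.

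Finally flatten $\Delta$, using the fields of Step 2 and Lemma \ref{polygon}. All regions of the resulting immersion are collars, so its image is a spine. Here, as in dimension three, the crossings away from the flattened sets survive. This completes the proof of Theorem \ref{hprinciple}.
\qed

\section{Rigidity versus flexibility}\label{rigidity}

\subsection{The homological obstruction}
The next statement is essentially \cite[Theorem 3]{FN}; compare \cite{Feighn,HP}. We include a short proof. The idea of dividing the multiplicities by their greatest common divisor is taken from \cite{FN0}.

\begin{proposition}\label{obstruction}
Let $Y$ be the image of a $C^1$ immersion $f$ of a nonempty closed $(n-1)$-manifold in the interior of an $n$-manifold $Z$. Then $H^1(Z,Z\sm Y;\Z_2)\neq0$.
\end{proposition}

\begin{proof}
The points at which two sheets have different tangent planes form a countable union of $C^1$ submanifolds of codimension two. Call a piecewise smooth path \emph{regular} if it misses these points, is transverse to $f$, and has its ends and breaks off $Y$. Generic paths are regular, by the equidimensional case of Sard's theorem. Let $|\gamma|$ be the number of intersections of a regular path $\gamma$ with sheets of $f$. Let $d>0$ be the greatest common divisor of all these numbers.

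Near a point of $Y$ the sheets are finitely many graphs over a common hyperplane. Suppose a regular loop in this neighborhood meets $Y$ at points lying on $m_1,\dots,m_k$ sheets. Each $m_i$ is a multiple of $d$. At the $i$th point the number of graphs below the loop changes by $\pm m_i$, since the sheets there are tangent to each other. So $\sum\pm m_i=0$, and $\sum m_i/d$ is even.

Thus $\gamma\mapsto|\gamma|/d \pmod 2$ is additive and vanishes on small loops. Subdividing a homotopy shows that it is homotopy invariant. It vanishes on paths in $Z\sm Y$, so it defines a class in $H^1(Z,Z\sm Y;\Z_2)$. This class is nonzero by the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Suppose $Y$ is the image of a $C^1$ immersion and $M\sm Y\cong\de M\times[0,1)$. By Lefschetz duality and Proposition \ref{obstruction},
\[
H_{n-1}(M;\Z_2)\cong H^1(M,\de M;\Z_2)\cong H^1(M,M\sm Y;\Z_2)\neq0.
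\]
Conversely, represent a nonzero class in $H^1(M,\de M;\Z_2)$ by a smooth map $(M,\de M)\to(\R P^k,\ast)$. The preimage of a generic hyperplane is a closed hypersurface which is nonzero in $H_{n-1}(M;\Z_2)$. Let $N$ be a component of it which is also nonzero. A component of $M\sm N$ missing $\de M$ would have boundary $N$, so there is none. Theorem \ref{hprinciple} applies.
\end{proof}

\begin{proof}[Proof of the Corollary]
Remove two open balls from $Z$, and apply Theorem \ref{hprinciple} to a sphere parallel to one boundary component. Each component of the complement in $Z$ is then a ball with an open collar attached.

If $H^1(Z;\Z_2)\neq0$, remove one ball and apply Theorem \ref{existence}. Conversely, if $Z\sm Y$ is connected then $H^1(Z,Z\sm Y;\Z_2)$ injects into $H^1(Z;\Z_2)$, which is therefore nonzero by Proposition \ref{obstruction}.
\end{proof}

\subsection{A rigid version}
In the PL theory the immersion which parametrizes a Bing spine is the map $c$ of the mapping cylinder. If we insist on this in the smooth category, then rigidity is complete.

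\begin{proposition}
Let $Y$ be a spine for which $c\colon\de M\to M$ is a $C^1$ immersion. Then $Y$ is an embedded $C^1$ hypersurface and $c$ is a double cover of $Y$. Hence $M$ is homeomorphic to an $I$-bundle with zero section $Y$.
\end{proposition}

\begin{proof}
Let $y\in Y$ and $c^{-1}(y)=\{x_1,\dots,x_k\}$. Choose disjoint closed disks $U_i$ around the $x_i$ on which $c$ is an embedding. Then $e$ embeds each ball $U_i\times[0,1]$. A small open round ball $O$ about $y$ is covered by the images of these balls, and each $c(U_i)$ cuts it into two halves. By invariance of domain, the interior of $e(U_i\times[0,1])$ meets $O$ in exactly one of the two halves, say $O_i$.

The sets $O_i$ are disjoint and cover $O\sm Y$. Each has density $1/2$ at $y$, and $Y$ has measure zero. So $k=2$. Moreover $O_2$ is dense in the half opposite to $O_1$, so $c(U_1)\cap O=c(U_2)\cap O$. Thus near $y$ the spine is a single sheet, covered twice.
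\end{proof}

Two questions are left open here. First, which $M$ have a spine parametrized by some smooth immersion of the whole of $\de M$, not necessarily $c$? This is another form of the question in \cite[\S3.1]{FN}. When $\de M$ is disconnected, Theorem \ref{hprinciple} shows that any nonempty proper union of its components will serve. Second, Theorem \ref{hprinciple} concerns one immersion at a time, and we do not know whether it has a version for families.

\end{document}
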